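\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[inline]{enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\NE}{NE}
\DeclareMathOperator{\inte}{int}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title{Why are Pareto rankings of maximin and Nash equilibrium robust? A proof by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The main robustness theorem of Hargreaves Heap and Seven says that, in almost every finite two-player game, strict Pareto dominance of a maximin profile over all Nash equilibria survives small changes in pay-offs, and so does strict dominance of an equilibrium over all maximin profiles. Their proof uses the Tarski--Seidenberg theorem, the cell decomposition of semialgebraic sets, and a theorem of Bohnenblust, Karlin and Shapley. We prove the full theorem without these tools, from a single linear independence condition on each player's pay-off matrix. The argument places all exceptional games in the zero sets of finitely many explicit determinants. We also shorten the proof of their dimensional robustness theorem. \textit{JEL}: C72, D81
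\end{abstract}

\section{Introduction}

It has long been known that maximin strategies sometimes guarantee everything that a Nash equilibrium pays \citep{harsanyi1966,aumann1972}. In their study of zero-sum thinking, \citet{hs2026}, henceforth HS, show that two maximin players can both earn strictly more than at any equilibrium. Their main robustness theorem (Theorem~4 there) establishes that, outside a null set of games, this ranking persists under small pay-off perturbations whenever it holds, and that the same is true of the opposite ranking. Their Theorem~5 then identifies the numbers of actions for which maximin dominance occurs robustly.\footnote{Theorems~1--3 of HS concern a separate question, namely which rankings can be obtained within a class of strategically equivalent games. They have direct proofs there, and we do not revisit them.} We ask how little is needed to prove the robustness theorem.

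The only earlier proof known to us is that of HS. It writes the dominance classes as first-order formulas over the reals and applies the Tarski--Seidenberg theorem to show that they are semialgebraic. A cell decomposition then shows that their non-interior points form a null set. Lastly, it takes from \citet{bks1950} the density of zero-sum games with unique optimal strategies, and uses semialgebraic geometry again to pass from density to full measure.

Our proof replaces all three tools with one condition. Append to a player's pay-off matrix an identity matrix and a column of ones, and require every maximal minor of the result to be non-zero. Almost every game satisfies this requirement. It has two consequences, each with a short direct proof:
\begin{enumerate}[label=(\alph*)]
\item each player has exactly one maximin strategy;
\item each Nash equilibrium solves an invertible linear system, and so can be continued to nearby games.
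\end{enumerate}
Property (a) settles maximin dominance and property (b) settles Nash dominance. Beyond linear algebra, compactness and basic properties of Lebesgue measure, we use only the existence of a Nash equilibrium.

The ingredients come from three strands of earlier work. First, (a) is a version of the generic uniqueness result of \citet{bks1950}. Our proof of it uses the familiar linear programming device of finding an improving direction; see \citet{mangasarian1979} for uniqueness in linear programs generally.

Second, our condition is a strong form of non-degeneracy in the sense of \citet{lemke1964}, and the count of supports behind (b) is standard in that theory \citep{vonstengel2021}. Equilibria that survive perturbation are the essential equilibria of \citet{wu1962}. \citet{harsanyi1973} shows, using Sard's theorem, that almost all finite games have only regular equilibria, and \citet{jansen1981} shows that an isolated equilibrium of a bimatrix game survives perturbation exactly when it is regular.

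Third, the compactness argument for the open classes is the one in HS, with their auxiliary functions removed, and our treatment of $2\times2$ games condenses their Lemma~7.

We therefore claim no novelty for (a) and (b) as facts about generic games. Our contribution is to reduce the whole theorem to them and to derive both from the same elementary condition, so that none of the results just mentioned is assumed.

Section~\ref{sec:illustrations} gives two illustrations, Section~\ref{sec:setup} fixes notation, Section~\ref{sec:results} states the results, and Section~\ref{sec:conclusion} concludes. The complete proof of the main theorem occupies Appendices~\ref{app:lemmas} and~\ref{app:main}. Appendix~\ref{app:many} covers games with more than two players.

\section{Two illustrations}
\label{sec:illustrations}

\begin{figure}[htbp]
\centering
\[
\begin{array}{c@{\qquad\qquad}c}
\begin{array}{c|ccc}
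 & L & C & R\\ \hline
T & 4,3 & 1,4 & 1,0\\
B & 3,2 & 2,1 & 0,0
\end{array}
&
\begin{array}{c|cc}
 & L & R\\ \hline
T & 4,4 & 1,3\\
B & 3,1 & 2,2
\end{array}
\\[2em]
\text{(a)} & \text{(b)}
\end{array}
\]
\caption{Maximin dominance in (a) and Nash dominance in (b)}
\label{fig:games}
\end{figure}

In Figure~\ref{fig:games}(a), action $T$ guarantees player~1 a pay-off of $1$, and every other strategy earns less than $1$ against $R$. Action $L$ guarantees player~2 a pay-off of $2$, and every other strategy earns less than $2$ against $B$. So the only maximin profile is $(T,L)$, which pays $(4,3)$. Column $R$ is strictly dominated, and strict best responses cycle in the remaining $2\times2$ game. The only equilibrium is therefore $((\frac12,\frac12),(\frac12,\frac12,0))$, which pays $(\frac52,\frac52)$. Here every maximin profile dominates every equilibrium. Compactness alone will show that a ranking of this uniform kind is robust.

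Figure~\ref{fig:games}(b) is a Stag Hunt. In it, and in all nearby games, the equilibrium $(T,L)$ dominates the unique maximin profile $(B,R)$, which is itself an equilibrium. Thus Nash dominance can depend on a particular equilibrium throughout an open set of games. To show that it is robust we must know that this equilibrium does not vanish under perturbation, and this is the purpose of property (b).

\section{Setup}
\label{sec:setup}

Players $1$ and $2$ have action sets $A_1$ and $A_2$, of sizes $d_1=m$ and $d_2=n$, and simplices of mixed strategies $S_1$ and $S_2$. A game is a pair $G=(P_1,P_2)\in\R^{2mn}$, where $P_i$ is the $d_i\times d_{-i}$ matrix of player $i$'s pay-offs, with rows indexed by her own actions. Her expected pay-off at a profile $s$ is $u_i(s)=s_i\cdot P_is_{-i}$. We write $I$ for an identity matrix, $\one$ for a column of ones, and $\supp(z)$ for the set of non-zero coordinates of a vector $z$. \emph{Null} means of Lebesgue measure zero.

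\begin{definition}[Maximin, equilibrium and dominance]
The \emph{guarantee} of $x_i\in S_i$ is the minimum of $x_i\cdot c$ over the columns $c$ of $P_i$. A \emph{maximin strategy} attains the largest guarantee, $v_i$, and $M(G)$ is the set of profiles of maximin strategies. The set $\NE(G)$ of \emph{Nash equilibria} consists of the profiles $s$ with $u_i(s)\ge u_i(y_i,s_{-i})$ for all $i$ and $y_i\in S_i$. We write $x\succ s$ if $u_i(x)>u_i(s)$ for every $i$.
\end{definition}

The set $M(G)$ is non-empty by compactness, and $\NE(G)$ is non-empty for every finite game by \citet{nash1951}.

\begin{definition}[Dominance classes]
For fixed $(m,n)$, define the following subsets of $\R^{2mn}$:
\begin{align*}
\cC_M&=\{G:\text{some }x\in M(G)\text{ has }x\succ s\text{ for all }s\in\NE(G)\},\\
\cC_N&=\{G:\text{some }s\in \NE(G)\text{ has }s\succ x\text{ for all }x\in M(G)\},\\
\cU_M&=\{G:x\succ s\text{ for all }x\in M(G)\text{ and all }s\in\NE(G)\},\\
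\cU_N&=\{G:s\succ x\text{ for all }x\in M(G)\text{ and all }s\in\NE(G)\}.
\end{align*}
\end{definition}

These are the classes of HS, with the superscript $m,n$ omitted.

\begin{definition}[General position]
A game is in \emph{general position} if, for each player $i$, any $d_i$ or fewer columns of
\[
Q_i=[\,P_i\mid I\mid\one\,]
\]
are linearly independent. The set of games not in general position is denoted by $\cZ$.
\end{definition}

\section{Results}
\label{sec:results}

\begin{theorem}[Main robustness theorem]
\label{thm:main}
Let $m,n\ge1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The classes $\cU_M$ and $\cU_N$ are open.
\item The classes $\cC_M$ and $\cC_N$ are Lebesgue measurable, and both $\cC_M\setminus\inte\cC_M$ and $\cC_N\setminus\inte\cC_N$ are null.
\item The set $\cC_M\setminus\cU_M$ is null, $\cU_M\subseteq\inte\cC_M\subseteq\cC_M$, and $\cU_N\subseteq\inte\cC_N\subseteq\cC_N$.
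\end{enumerate}
Moreover, the three null sets above are contained in the closed null set $\cZ$.
\end{theorem}
\noindent\emph{Proof.} See Appendix~\ref{app:main}.

\medskip
Parts (i)--(iii) are Theorem~4 of HS. The final sentence is an addition: it allows the robustness of a ranking in a given game to be certified by evaluating determinants. It also covers symmetric games, those with $m=n$ and $P_1=P_2$. These supply the leading illustrations of HS, but they form a null subset of the game space, so the measure statements in (ii) and (iii) are silent about them.

\begin{corollary}[Symmetric games]
\label{cor:symmetric}
For almost every $m\times m$ matrix $P$, if the game $(P,P)$ belongs to $\cC_M$ or to $\cC_N$, then all sufficiently close games, symmetric or not, belong to the same class.
\end{corollary}
\noindent\emph{Proof.} See Appendix~\ref{app:main}.

\begin{theorem}[Dimensional robustness theorem]
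\label{thm:dimension}
For $m,n\ge1$, the following statements are equivalent:
\begin{enumerate*}[label=\textup{(\roman*)}]
\item $\cU_M\neq\varnothing$;
\item $\inte\cC_M\neq\varnothing$;
\item $\cC_M$ has positive measure;
\item $\min\{m,n\}\ge2$ and $\max\{m,n\}\ge3$.
\end{enumerate*}
\end{theorem}
\noindent\emph{Proof.} See Appendix~\ref{app:dimension}.

\medskip
This is Theorem~5 of HS, who obtain examples of every size from a lemma on padding a game with dominated actions. It is enough to duplicate rows and columns of Figure~\ref{fig:games}(a). The resulting ties do no harm, because Theorem~\ref{thm:main}(i) has no exceptional games.

\section{Conclusion}
\label{sec:conclusion}

The two rankings are robust for different reasons. Maximin dominance is robust because the maximin profile is typically unique, and Nash dominance because each equilibrium typically survives perturbation. Both facts follow from the independence of the columns of $[\,P_i\mid I\mid\one\,]$. The proof of HS also shows, along the way, that the dominance classes are semialgebraic. Ours does not yield that property, and the theorem neither asserts nor requires it.

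\appendix

\section{Proofs for the main theorems}

\subsection{Preliminary lemmas}
\label{app:lemmas}

\begin{lemma}[General position is typical]
\label{lem:null}
The set $\cZ$ is closed and null.
\end{lemma}

\begin{proof}
A game lies in $\cZ$ exactly when some $d_i\times d_i$ minor of some $Q_i$ vanishes. Each such minor is a polynomial in the entries of $P_i$. It is not the zero polynomial: any $d_i$ or fewer columns of $[\,I\mid\one\,]$ are independent, and the columns taken from $P_i$ can be chosen to complete them to a basis. The zero set of a non-zero polynomial is closed, and it is null by Fubini's theorem and induction on the number of variables.
\end{proof}

\begin{lemma}[Uniqueness of maximin]
\label{lem:unique}
If $G\notin\cZ$, then each player has exactly one maximin strategy.
\end{lemma}

\begin{proof}
Suppose that $x\neq y$ are maximin strategies of player $i$. Both satisfy the constraints
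\[
z\cdot c\ge v_i\ \text{ for each column $c$ of }P_i,
\qquad
z\cdot c\ge 0\ \text{ for each column $c$ of }I.
\]
Call a column \emph{tight} if its constraint holds with equality at $z=(x+y)/2$, and hence at both $x$ and $y$. The tight columns and $\one$ are all orthogonal to $x-y$, so they do not span $\R^{d_i}$. By general position they number fewer than $d_i$ in total, and are therefore independent. So there is a vector $h$ with $h\cdot\one=0$ and $h\cdot c=1$ for every tight $c$. For small $\varepsilon>0$, the vector $(x+y)/2+\varepsilon h$ has coordinate sum one and satisfies every constraint strictly. It is thus a strategy that guarantees more than $v_i$, a contradiction.
\end{proof}

\begin{lemma}[Persistence of equilibria]
\label{lem:persist}
If $G\notin\cZ$, $s\in\NE(G)$ and $G^k\to G$, then there are $s^k\in\NE(G^k)$, defined for large $k$, with $s^k\to s$.
\end{lemma}

\begin{proof}
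Put $\alpha_i=u_i(s)$ and define $r_i\in\R^{d_i}$ by
\begin{equation}
P_is_{-i}+r_i=\alpha_i\one.
\label{eq:slack}
\end{equation}
Since $s$ is an equilibrium, $r_i\ge0$ and the supports of $r_i$ and $s_i$ are disjoint. Since $s_{-i}\ne0$, equation \eqref{eq:slack} is a non-trivial linear relation among the columns of $Q_i$. It must involve more than $d_i$ columns, so
\[
|\supp(s_{-i})|+|\supp(r_i)|\ge d_i\qquad(i=1,2).
\]
By disjointness, the two left-hand sides sum to at most $d_1+d_2$. Both inequalities are therefore equalities. Hence \eqref{eq:slack} is a square linear system in the positive entries of $(s_{-i},r_i)$, and its matrix is invertible by general position.

Replace $P_i$ in this system by the matrix $P_i^k$ of $G^k$, keeping the same unknowns and the same right-hand side. Matrix inversion is continuous, so for large $k$ we obtain non-negative vectors $(t^k_{-i},r_i^k)\to(s_{-i},r_i)$, with unchanged supports, such that $P_i^kt^k_{-i}=\alpha_i\one-r_i^k$. As $r_i^k$ vanishes on $\supp(t_i^k)$, every action in that support attains the largest coordinate of $P_i^kt_{-i}^k$. The strategies $s_i^k=t_i^k/(t_i^k\cdot\one)$ therefore form an equilibrium of $G^k$, and $s^k\to s$.
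\end{proof}

\subsection{Proof of the main robustness theorem}
\label{app:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Strategy spaces are compact, and both maximin profiles and equilibria are defined by weak inequalities between continuous functions of the game and the profile. The relation $\succ$ is defined by finitely many strict ones. This gives the following observation.
\begin{itemize}
\item[$(*)$] If $G^k\to G$ and $(x^k,s^k)\in M(G^k)\times\NE(G^k)$, then a subsequence of these pairs converges to some $(x,s)\in M(G)\times\NE(G)$. If $x\succ s$ or $s\succ x$ in $G$, then the same relation eventually holds between $x^k$ and $s^k$ in $G^k$ along that subsequence.
\end{itemize}

\emph{Part} (i). Suppose that $G\in\cU_M$ is a limit of games $G^k\notin\cU_M$. Choose $(x^k,s^k)\in M(G^k)\times\NE(G^k)$ with $x^k\not\succ s^k$ in $G^k$. The limit pair in $(*)$ has $x\succ s$ because $G\in\cU_M$, a contradiction. Reversing $\succ$ gives the proof for $\cU_N$.

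\emph{Part} (iii). As $M(G)$ and $\NE(G)$ are non-empty, $\cU_M\subseteq\cC_M$ and $\cU_N\subseteq\cC_N$. The stated inclusions now follow from (i). When $M(G)$ is a singleton, the conditions defining $\cC_M$ and $\cU_M$ coincide. So Lemma~\ref{lem:unique} gives $\cC_M\setminus\cU_M\subseteq\cZ$, which is null by Lemma~\ref{lem:null}.

\emph{Part} (ii). By the previous step, $\cC_M\setminus\inte\cC_M\subseteq\cZ$. Now let $G\in\cC_N\setminus\cZ$, and let $s$ be an equilibrium that dominates every maximin profile. Suppose that $G$ is a limit of games $G^k\notin\cC_N$. Lemma~\ref{lem:persist} gives equilibria $s^k\to s$, and since $G^k\notin\cC_N$ there are $x^k\in M(G^k)$ with $s^k\not\succ x^k$ in $G^k$. The limit pair in $(*)$ has $s\succ x$ by the choice of $s$, a contradiction. Hence $\cC_N\setminus\inte\cC_N\subseteq\cZ$. Finally, each of $\cC_M$ and $\cC_N$ is the union of its interior and a subset of the null set $\cZ$, and so is Lebesgue measurable.
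\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:symmetric}]
The game $(P,P)$ lies in $\cZ$ only if a maximal minor of $[\,P\mid I\mid\one\,]$ vanishes. By the proof of Lemma~\ref{lem:null}, such matrices $P$ form a null set. For all other $P$, apply the last sentence of Theorem~\ref{thm:main}.
\end{proof}

\subsection{Proof of the dimensional robustness theorem}
\label{app:dimension}

\begin{proof}[Proof of Theorem~\ref{thm:dimension}]
Theorem~\ref{thm:main} gives (i)$\Rightarrow$(ii)$\Rightarrow$(iii).

(iv)$\Rightarrow$(i). Section~\ref{sec:illustrations} shows that the $2\times3$ game in Figure~\ref{fig:games}(a) belongs to $\cU_M$. Exchange the players if necessary, and duplicate actions until the game has size $m\times n$. Adding up the probabilities of copies maps the new strategy spaces onto the old ones and preserves all pay-offs. It therefore sends maximin profiles to maximin profiles and equilibria to equilibria, so the enlarged game belongs to $\cU_M$.

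(iii)$\Rightarrow$(iv). We show that $\cC_M$ is empty when (iv) fails. Suppose that $x\in M(G)$ dominates every equilibrium. If one player has a single action, the other's maximin strategy is a best response to it. Then $x$ is an equilibrium and $x\succ x$, which is impossible.

The remaining case is $m=n=2$. Every equilibrium pays player $i$ at least $v_i$, since she could deviate to $x_i$. Hence $u_i(x)>v_i$, and her opponent's two actions can be named $g_{-i}$ and $b_{-i}$ so that
\[
u_i(x_i,g_{-i})\ge u_i(x)>v_i=u_i(x_i,b_{-i}).
\]
In particular, $g_j\in\supp(x_j)$ for both players $j$. The strategy $x_i$ is a best response to $b_{-i}$, for otherwise a small shift towards a better response would raise its guarantee. So $g_i$ is a best response to $b_{-i}$ as well. If neither $(g_1,b_2)$ nor $(b_1,g_2)$ is an equilibrium, it follows that neither $b_i$ is a best response to $g_{-i}$, and then $(g_1,g_2)$ is an equilibrium. In all cases there are an equilibrium $s$ and a player $i$ with $s_{-i}=g_{-i}$. But then $u_i(s)\ge u_i(x_i,g_{-i})\ge u_i(x)$, contradicting $x\succ s$.
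\end{proof}

\section{Supplementary result: more than two players}
\label{app:many}

HS note that their Theorem~4 holds for any finite number of players. To obtain this extension, give $P_i$ one column for each joint action of the other players. Lemmas~\ref{lem:null} and~\ref{lem:unique} and observation $(*)$ hold with the same proofs. Only Lemma~\ref{lem:persist} must be replaced, because the equilibrium equations are no longer linear. The replacement is classical. Its proof follows \citet{harsanyi1973}, in coordinates like those of \citet{kohlberg1986}. It uses the theorem of \citet{sard1942} in equal dimensions: a smooth map $\R^D\to\R^D$ sends the set of points where its derivative is singular to a null set.

\begin{lemma}[Persistence with any number of players]
\label{lem:many}
For any finite set of players with given finite action sets, the conclusion of Lemma~\ref{lem:persist} holds for every game outside a null set $\cZ'$.
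\end{lemma}

\begin{proof}
Fix a pure profile $b$ and write $u_i(a)=w_i(a)+c_i(a_i)$, where $c_i(a_i)=u_i(a_i,b_{-i})$. Then $(w,c)$ are linear coordinates on the space of games, with $w_i(\cdot,b_{-i})=0$ and $c\in\R^d$, $d=\sum_i|A_i|$.

For each family $T=(T_i)$ of non-empty sets $T_i\subseteq A_i$, consider the triples $(s,r,\alpha)$ in which $\alpha_i\in\R$, the vector $s_i\in\R^{A_i}$ has sum one and vanishes off $T_i$, and $r_i\in\R^{A_i}$ vanishes on $T_i$. They form an affine space of dimension $d$. Extending $w_i$ multilinearly, set
\[
\Phi_T(w,s,r,\alpha)=(w,c),\qquad c_i(a_i)=\alpha_i-r_i(a_i)-w_i(a_i,s_{-i}).
\]
This is a polynomial map between spaces of equal dimension. If $s,r\ge0$, then $s$ is an equilibrium of the image game, and every equilibrium with supports $T$ arises in this way.

Let $\cZ'$ be the union, over all $T$, of the critical values of $\Phi_T$ and the images of the hyperplanes $\{r_i(a_i)=0\}$ with $a_i\notin T_i$. It is null, by Sard's theorem and because $\Phi_T$ is locally Lipschitz. If $G\notin\cZ'$ has an equilibrium $s$ with supports $T$, then at the corresponding point the derivative of $\Phi_T$ is invertible, $s_i>0$ on $T_i$, and $r_i>0$ off $T_i$. The inverse function theorem gives a continuous local inverse, along which these strict inequalities persist. Its $s$-component at $G^k$ is the required equilibrium $s^k$.
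\end{proof}

With $\cZ\cup\cZ'$ in place of $\cZ$, the argument of Appendix~\ref{app:main} now proves parts (i)--(iii) of Theorem~\ref{thm:main} for any finite number of players.

\end{document}
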